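\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\class}[1]{\mathcal{C}_{(#1)}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\title[Linearization without counting small divisors]
{Non--analytic linearization problems without counting small divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Carletti's theorem on the linearization of
ultradifferentiable germs of $(\C^n,0)$, under Bruno's condition and under the
weaker conditions that allow a loss of regularity. The error in the conjugacy
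equation is removed one degree at a time, and the term removed pays for the
terms created. A single explicit induction then bounds every coefficient of the
linearization. It uses no trees, counting lemma, continued fractions, fixed
point theorem or inversion of power series. The factor $2$ in Carletti's
conditions can be replaced by any constant larger than $1$, and the same
argument applies to vector fields.
\end{abstract}

\maketitle

\section{Introduction}

Let $F(z)=Az+f(z)$ be a formal map of $(\C^n,0)$ whose linear part
$A=\diag(\lambda_1,\dots,\lambda_n)$ is non--resonant, with $|\lambda_j|=1$.
Exactly one formal series $H$ tangent to the identity solves
\begin{equation}\label{eq:conj}
F\circ H=H\circ A .
\end{equation}
To compute it one divides by the numbers $\lambda^\alpha-\lambda_j$, which come
arbitrarily close to zero. The \emph{Siegel center problem} asks how much of the
regularity of $F$ survives in $H$. The classical results for analytic $F$ are
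those of Siegel~\cite{Siegel}, Bruno~\cite{Bruno} and
R\"ussmann~\cite{Russmann1}. Ultradifferentiable classes of formal series, such
as the Gevrey classes, were treated by Carletti and Marmi~\cite{CM} for $n=1$
and by Carletti~\cite{Carletti} for all $n$. By the main theorem
of~\cite{Carletti}, Bruno's condition keeps $H$ in the class of $F$, and weaker
conditions place it in a prescribed larger class. Our purpose is to prove this
theorem, in full, by a simpler argument.

In section~\ref{sec:estimate} we state a bound for the coefficients of $H$
(Theorem~\ref{thm:estimate}) which holds for every non--resonant $A$ as above.
It is proved in section~\ref{sec:proofs}, as follows. Given an approximate
solution $K$ of~\eqref{eq:conj}, we remove the lowest homogeneous part $P$ of
the error $F\circ K-K\circ A$. Apart from a small change of variable, this
replaces $P$ by a term which is essentially $(I-DK)P$. As long as $DK$ is within
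distance $1$ of the identity, an $\ell^1$ norm of the error therefore does not
increase. Up to summable corrections, the radius then has to shrink only when a
divisor is smaller than all the earlier ones, and these losses add up to a Bruno
sum.

In section~\ref{sec:siegel} we compare this argument with the known ones and
deduce Carletti's theorem (Theorem~\ref{thm:main}) by a telescoping sum.
Section~\ref{sec:vf} deals with vector fields.

Several ingredients are borrowed. Normalization degree by degree goes back to
Poincar\'e. It was carried out with sharp estimates by Giorgilli and
Marmi~\cite{GiM} and by Giorgilli, Locatelli and Sansottera~\cite{GLS}, whose
scheme is the closest to ours. Paying for a divisor by shrinking the radius is
the mechanism of Bruno's iteration, see~\cite{Bernard}. Letting the error
decrease only about as fast as the divisors is an idea of
R\"ussmann~\cite{Russmann2}, see also~\cite{Poschel1}. Working with the error of
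the conjugacy equation is usual in the parametrization approach to KAM
theory~\cite{LGJV}. Lemma~\ref{lem:comp} is a version in several variables of
estimates found in Gaiv\~ao and Morgadinho~\cite[\S3.2]{GaM}, and rests on an
inequality between weights already used in~\cite{Carletti}. The step that we
have not found elsewhere is the cancellation~\eqref{eq:cancel}, which makes it
unnecessary to study products of divisors.

\section{An estimate for the formal linearization}\label{sec:estimate}

\subsection{Statement of the Problem}\label{ssec:problem}

For $\alpha\in\N^n$ let $|\alpha|=\alpha_1+\dots+\alpha_n$. For $k\ge0$ let
$V_k$ be the space of formal series $g=\sum_{|\alpha|>k}g_\alpha z^\alpha$ with
coefficients $g_\alpha=(g_{\alpha,1},\dots,g_{\alpha,n})\in\C^n$. We write $I$
for the identity map. Expanding the composition shows that, for $k\ge1$,
\begin{equation}\label{eq:order}
g\in V_1,\quad G\in V_0,\quad v\in V_{k-1}
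\quad\Longrightarrow\quad g\circ(G+v)-g\circ G\in V_k .
\end{equation}

Until section~\ref{sec:vf}, $F=A+f$ with $f\in V_1$, and
$A=\diag(\lambda_1,\dots,\lambda_n)$ has $|\lambda_j|=1$ and is
\emph{non--resonant}: $\lambda^\alpha\ne\lambda_j$ for all $j$ and all
$\alpha\in\N^n$ with $|\alpha|\ge2$. For $H=I+h$ with $h\in V_1$,
equation~\eqref{eq:conj} reads
\[
h\circ A-Ah=f\circ(I+h).
\]
On the left, $h_{\alpha,j}$ is multiplied by $\lambda^\alpha-\lambda_j$. On the
right, by~\eqref{eq:order}, the terms of degree $k$ depend only on the terms of
$h$ of lower degree. This recursion determines a unique solution $H$, the
\emph{linearization}. It also shows that
\begin{equation}\label{eq:jet}
K\in I+V_1,\quad F\circ K-K\circ A\in V_k
\quad\Longrightarrow\quad K-H\in V_k .
\end{equation}

We shall bound $H$ in terms of the numbers $\delta_1=1$, $B_1=0$ and, for
$k\ge2$,
\begin{equation}\label{eq:delta}
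\delta_k=\min\Bigl\{\delta_{k-1},\
\min_{|\alpha|=k,\ 1\le j\le n}|\lambda^\alpha-\lambda_j|\Bigr\},
\qquad
B_k=\sum_{l=2}^k\frac1{l-1}\log\frac{\delta_{l-1}}{\delta_l}.
\end{equation}

\subsection{The majorant formalism}

Fix positive numbers $(M_k)_{k\ge1}$ such that
\begin{equation}\label{eq:weights}
M_kM_l\le M_{k+l-1}\qquad(k,l\ge1).
\end{equation}
Replacing $M_1$ by $1$ preserves~\eqref{eq:weights}, so we assume $M_1=1$. For
$g\in V_0$ set
\[
\|g\|_k=\max_{1\le j\le n}\sum_{|\alpha|=k}|g_{\alpha,j}|,
\qquad
\wh g(r)=\sum_{k\ge1}\frac{\|g\|_k}{M_k}\,r^k .
\]
In particular $\wh I(r)=r$. For $r\ge0$ the series $\wh g$ and its termwise
derivative $\wh g\,'$ take values in $[0,+\infty]$. The symbol $\ll$ denotes
inequality coefficient by coefficient.

\begin{lemma}\label{lem:comp}
For $g,G,v\in V_0$,
\[
\bigl(g\circ(G+v)-g\circ G\bigr)^{\wedge}
\ \ll\ \wh g\circ(\wh G+\wh v)-\wh g\circ\wh G .
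\]
In particular, taking $G=0$, we have $\wh{g\circ v}\ll\wh g\circ\wh v$.
\end{lemma}

\subsection{The estimate}

\begin{theorem}\label{thm:estimate}
Let $\rho>0$ satisfy $\wh f(\rho)\le\rho$. Then
\[
\|H\|_k\le M_k\left(\frac{e^{7+B_k}}{\rho}\right)^{k-1}\qquad(k\ge2).
\]
\end{theorem}

\section{Proofs}\label{sec:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:comp}]
The sum of the moduli of the coefficients is a submultiplicative norm on scalar
polynomials. Substituting $G+v$ in each monomial of $g$ and expanding, we get
\[
\|g\circ(G+v)-g\circ G\|_k\le\sum\|g\|_m\,\|W_1\|_{l_1}\cdots\|W_m\|_{l_m}.
\]
The sum runs over $m\ge1$, over positive integers with $l_1+\dots+l_m=k$, and
over the choices of each $W_i$ as $G$ or $v$ in which $v$ is chosen at least
once. Applying~\eqref{eq:weights} $m$ times gives
$M_mM_{l_1}\cdots M_{l_m}\le M_k$. We may thus divide the left side by $M_k$ and
each term on the right by $M_mM_{l_1}\cdots M_{l_m}$. The right side becomes the
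coefficient of $r^k$ in $\wh g\circ(\wh G+\wh v)-\wh g\circ\wh G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:estimate}]
Put
\[
\eps_k=\frac{\delta_k}{k^3},\qquad a_k=1+\frac1{k^2},\qquad r_1=\rho,\qquad
r_k=\frac{r_{k-1}}{a_k^2}\left(\frac{\eps_k}{\eps_{k-1}}\right)^{\frac1{k-1}},
\]
and note that $\prod_{k\ge2}a_k\le e^{\pi^2/6-1}<2$. We construct series
$K_k\in I+V_1$, with errors $E_k=F\circ K_k-K_k\circ A$, such that
\begin{equation}\label{eq:induction}
E_k\in V_k,\qquad \wh E_k(r_k)\le\eps_kr_k,\qquad
\wh K_k'(r_k)\le\prod_{l=2}^k a_l .
\end{equation}
For $k=1$ take $K_1=I$, so that $E_1=f$.

Let $k\ge2$ and write $K=I+h=K_{k-1}$, $E=E_{k-1}$, $r=r_k$, $a=a_k$. Let $P$ be
the part of degree $k$ of $E$, and let $u$ be the homogeneous polynomial map of
degree $k$ with $u\circ A-Au=P$. Then $\wh u\ll\wh P/\delta_k$. Define
\[
K_k=K\circ(I+u).
\]
With $G=A\circ(I+u)$ we have $F\circ K_k=K\circ G+E\circ(I+u)$ and
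$K_k\circ A=K\circ(G+P)$. Subtracting,
\begin{equation}\label{eq:error}
E_k=\bigl[E-P\bigr]+\bigl[E\circ(I+u)-E\bigr]-\bigl[h\circ(G+P)-h\circ G\bigr].
\end{equation}
The first bracket lies in $V_k$ by the choice of $P$, and the other two
by~\eqref{eq:order}. This is the first assertion of~\eqref{eq:induction}.

Since $E$ has no term of degree less than $k$, and $ar\le r_{k-1}$,
\begin{equation}\label{eq:shrink}
\wh E(ar)\le\left(\frac{ar}{r_{k-1}}\right)^k\eps_{k-1}r_{k-1}
=a^{2-k}\eps_kr\le\eps_kr .
\end{equation}
In particular $\wh P(r)\le\eps_kr$. Hence $\wh P(r)$ and $\wh u(r)$ are both at
most $r/k^3$, and, because $|\lambda_j|=1$,
\[
\wh G(r)+\wh P(r)=r+\wh u(r)+\wh P(r)\le ar\le r_{k-1}.
\]
On $[0,r_{k-1}]$ we have $\wh h'=\wh K'-1\le1$. By Lemma~\ref{lem:comp}, the
majorant of the third bracket of~\eqref{eq:error}, evaluated at $r$, is
therefore at most $\wh P(r)$. This is exactly what the first bracket has gained.
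Applying the lemma to the second bracket as well, we find
\begin{equation}\label{eq:cancel}
\wh E_k(r)\le\bigl[\wh E(r)-\wh P(r)\bigr]+\bigl[\wh E(ar)-\wh E(r)\bigr]
+\wh P(r)=\wh E(ar).
\end{equation}
With~\eqref{eq:shrink} this gives the second assertion. For the third,
differentiate $\wh K_k\ll\wh K\circ(\wh I+\wh u)$:
\[
\wh K_k'(r)\le\wh K'\bigl(r+\wh u(r)\bigr)\left(1+\frac{k\,\wh u(r)}{r}\right)
\le a\,\wh K'(r_{k-1}).
\]
The induction is complete.

By~\eqref{eq:jet}, $H$ and $K_k$ have the same terms of degree $k$. Thus
$k\|H\|_k\,r_k^{k-1}/M_k\le\wh K_k'(r_k)\le2$, and $\|H\|_k\le M_kr_k^{1-k}$ for
$k\ge2$. Finally, using $\log\frac l{l-1}\le\frac1{l-1}$,
\[
\log\frac\rho{r_k}
=B_k+\sum_{l=2}^k\left(2\log a_l+\frac3{l-1}\log\frac l{l-1}\right)
\le B_k+\log4+\frac{\pi^2}2<B_k+7 .\qedhere
\]
\end{proof}

\section{The non--analytic Siegel center problem}\label{sec:siegel}

\subsection{Notations}

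For a positive sequence $(M_k)$, the class $\class{M_k}$ consists of the formal
series $g$ that satisfy $|g_{\alpha,j}|\le c_1c_2^{|\alpha|}M_{|\alpha|}$ for
some constants $c_1,c_2$. The choice $M_k=1$ gives the analytic germs, and
$M_k=(k!)^s$ gives the Gevrey--$s$ series.

For $p\ge2$ let $\Omega(p)=\delta_{p-1}$. This is the modulus of the smallest
divisor of degree less than $p$, capped at $1$. Given positive integers
$p_0<p_1<\cdots$, set
\[
S(k)=\sum_{m\,:\,p_m\le k}\frac{\log\Omega^{-1}(p_{m+1})}{p_m}.
\]
\emph{Bruno's condition} requires $S$ to be bounded for some such sequence.

\subsection{Some known proofs}

The proof in~\cite{Carletti} expands $H$ over labeled trees by a
non--Archimedean Lagrange inversion formula. It then sorts the divisors into
scales and applies Bruno's counting lemma. P\"oschel's treatment of
ultradifferentiable classes~\cite{Poschel2} also follows Bruno's counting
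argument, and~\cite{CM} uses Davie's lemma. In the analytic case, \cite{FMS}
relies on Ecalle's tree expansions, while~\cite{GiM,GLS} combine Lie series with
a combinatorial study of the index sets that occur in products of divisors.

Two short proofs avoid counting, both written for $n=1$ under Bruno's condition.
Bernard~\cite{Bernard} presents Bruno's quadratic iteration for analytic germs,
in which each change of variables is inverted and its inverse estimated.
Gaiv\~ao and Morgadinho~\cite{GaM} treat ultradifferentiable germs. Their steps
follow the continued fraction of the rotation number, and each step solves a
nonlinear equation by contraction and then inverts the solution. In
section~\ref{sec:proofs}, by contrast, a step consists of solving a diagonal
linear equation for one homogeneous polynomial, and the new error is given
explicitly by~\eqref{eq:error}.

\subsection{The main theorem}

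\begin{theorem}[Carletti {\cite[\S4.3]{Carletti}}]\label{thm:main}
Let $A=\diag(\lambda_1,\dots,\lambda_n)$ be non--resonant, with $|\lambda_j|=1$.
Let $F=A+f$ with $f\in V_1$, and let $H$ be its linearization. Let $(M_k)$ and
$(N_k)$ be positive sequences, the first satisfying~\eqref{eq:weights}.
\begin{enumerate}
\item If $F\in\class{M_k}$ and Bruno's condition holds, then $H\in\class{M_k}$.
\item If $F$ is analytic and, for some sequence $(p_m)$,
\[
\limsup_{k\to\infty}\Bigl(2S(k)-\frac1k\log N_k\Bigr)<+\infty,
\]
then $H\in\class{N_k}$.
\item If $F\in\class{M_k}$ and, for some sequence $(p_m)$,
\[
\limsup_{k\to\infty}\Bigl(2S(k)-\frac1k\log\frac{N_k}{M_k}\Bigr)<+\infty,
\]
then $H\in\class{N_k}$.
\end{enumerate}
\end{theorem}

\begin{remark}
The hypotheses of~\cite{Carletti} imply those above.
Inequality~\eqref{eq:weights} is hypothesis~3) of that paper. We do not need its
hypotheses 0)--2), nor its assumption that $N_k\ge M_k$ for large $k$.

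In (2) and (3), Carletti writes $\lambda_j=e^{2\pi i\omega_j}$ and uses, in
place of our $\Omega(p)$, the minimum of $\dist(\nu\cdot\omega,\Z)$ over
$\nu\in\Z^n$ with $0<|\nu|\le p$. If $2\le|\alpha|<p$, then $\nu=\alpha-e_j$ is
in this range, whether $|\nu|$ is read as $\sum\nu_i$ or as $\sum|\nu_i|$.
Moreover
$|\lambda^\alpha-\lambda_j|=2|\sin(\pi\nu\cdot\omega)|\ge\dist(\nu\cdot\omega,\Z)$.
His minimum, which is also at most $1$, is thus at most $\Omega(p)$.

In (1) he uses the infimum of $|\lambda^\alpha-\lambda_j|$ over a range
containing all $\alpha\in\N^n$ with $2\le|\alpha|<p$. This is at most
$\Omega(p)$ as soon as $\Omega(p)<1$. That holds for all large $p$, since the
powers of $\lambda_1$ accumulate at $\lambda_1$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Statements (1) and (2) are the cases $N_k=M_k$ and $M_k=1$ of (3). In (3) the
value of $M_1$ plays no role, so let $M_1=1$. There are at most $n^k$ monomials
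of degree $k$, so $\wh f$ converges near $0$. Since $\wh f(r)=O(r^2)$, we have
$\wh f(\rho)\le\rho$ for some $\rho>0$.

Group the terms of $B_k$ according to the blocks $p_m\le l<p_{m+1}$, with
$l\ge2$. In such a block $\frac1{l-1}\le\frac2{p_m}$, and the non--negative
numbers $\log(\delta_{l-1}/\delta_l)$ telescope to at most
$\log\Omega^{-1}(p_{m+1})$. Hence
\[
B_k\le B_{p_0}+2S(k).
\]
Theorem~\ref{thm:estimate}, followed by the hypothesis of (3), gives constants
$C,C'$ such that $\|H\|_k\le C^kM_ke^{2kS(k)}\le(C')^kN_k$ for all $k\ge2$.
\end{proof}

\begin{remark}
Let $c>1$. For large $m$ we have $\frac1{l-1}\le\frac c{p_m}$ throughout the
$m$--th block. So Theorem~\ref{thm:main} remains true with $cS(k)$ in place of
$2S(k)$.
\end{remark}

\begin{remark}
Theorem~\ref{thm:estimate} also yields the known sharp constants. Summation by
parts gives $B_k\le\Gamma:=\sum_{l\ge2}\frac{\log\delta_l^{-1}}{l(l-1)}$. If
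$M_k=1$ and $\Gamma<\infty$, then $H$ converges on the polydisk of radius
$\rho\,e^{-7-\Gamma}$. This is the dependence on $\Gamma$ obtained
in~\cite{GLS}.

For $n=1$ let $\lambda=e^{2\pi i\omega}$, and let $q_m$ be the denominators of
the convergents of $\omega$. By the best approximation property of convergents,
$\delta_l<\delta_{l-1}$ only if, for some $m$, $l-1=q_m$ and
$\delta_l=|\lambda^{q_m}-1|\ge1/q_{m+1}$. Therefore
$B_k\le\sum_{q_m<k}q_m^{-1}\log q_{m+1}$. The Bruno sum appears with coefficient
$1$, as in~\cite{Yoccoz,CM,GaM}.
\end{remark}

\section{Linearization of non--analytic vector fields}\label{sec:vf}

Now let $A=\diag(\omega_1,\dots,\omega_n)$, where $\omega\in\C^n$ and
$\alpha\cdot\omega\ne\omega_j$ for all $j$ and all $\alpha\in\N^n$ with
$|\alpha|\ge2$. Let $F=A+f$ with $f\in V_1$. The linearization of $\dot z=F(z)$
is the series $H\in I+V_1$ with $F\circ H=DH\cdot Az$. Define $\delta_k$, $B_k$,
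$\Omega$ and $S$ as before, with the divisors $\alpha\cdot\omega-\omega_j$ in
place of $\lambda^\alpha-\lambda_j$. The next statement corresponds to the
theorem of~\cite[\S5.1]{Carletti}.

\begin{theorem}
With these definitions, Theorem~\ref{thm:estimate} and statements
\textup{(1)--(3)} of Theorem~\ref{thm:main} hold for the linearization of
$\dot z=F(z)$.
\end{theorem}

\begin{proof}
The operator $u\mapsto Du\cdot Az-Au$ multiplies $u_{\alpha,j}$ by
$\alpha\cdot\omega-\omega_j$. As in \S\ref{ssec:problem}, $H$ exists and is
unique, and~\eqref{eq:jet} holds for the error $F\circ K-DK\cdot Az$. Run the
induction of section~\ref{sec:proofs} with this error, solving $Du\cdot Az-Au=P$
and setting $G=I+u$, $K_k=K\circ G$. The chain rule gives
\[
E_k=\bigl[E-P\bigr]+\bigl[E\circ(I+u)-E\bigr]-(Dh\circ G)\,P .
\]
The last term is the limit, coefficient by coefficient, of
$t^{-1}[h\circ(G+tP)-h\circ G]$ as $t\downarrow0$. For $0<t\le1$ this series
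lies in $V_k$, and its majorant at $r$ is at most $\wh P(r)$, by
Lemma~\ref{lem:comp} and $\wh h'\le1$. Both properties pass to the limit.
So~\eqref{eq:cancel} holds, and the rest of the two proofs is unchanged.
\end{proof}

\end{document}
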